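\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\add}{\mathbf{add}}
\newcommand{\cov}{\mathbf{cov}}
\newcommand{\non}{\mathbf{non}}
\newcommand{\cof}{\mathbf{cof}}
\newcommand{\Cantor}{{}^\omega2}
\newcommand{\Baire}{{}^\omega\omega}
\newcommand{\res}{{\restriction}}
\newcommand{\voj}{Vojt\'a\v s}

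\title[Reductions Without Definability]{Reductions Between Cardinal Characteristics Without Definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The usual proof of $\add(\cM)\geq\min\{\cov(\cM),\bb\}$ first avoids some meager sets and then dominates some functions. Blass showed that no Borel morphism can carry out these two steps in parallel or in the opposite order. We show that, consistently, no morphism at all can do so. Hence the existence of the morphisms that \voj\ asked for is independent of ZFC. We also determine exactly which finite sequences of the two steps provably suffice when $\cc\leq\aleph_2$. They are those in which an avoiding step precedes a dominating step and those in which each step occurs at least twice.
\end{abstract}

\maketitle

\section{Introduction}

Two of the cardinal characteristics of the ideal $\cM$ of meager sets are determined by other characteristics:
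\begin{equation}\label{eq:minmax}
\add(\cM)=\min\{\cov(\cM),\bb\},\qquad
\cof(\cM)=\max\{\non(\cM),\dd\}.
\end{equation}
These equations are due to Truss, Miller, and Fremlin; see \cite[Chapter~2]{BJ}. In the framework of \voj\ \cite{Vo}, the six cardinals come from three relations. The relation $\bU$ describes the task of avoiding a meager set, $\bV$ that of including it in another meager set, and $\bW$ that of dominating a function. The harder half of each equation comes from a single morphism $\bU;\bW\to\bV$, whose domain is the sequential composition ``first $\bU$, then $\bW$.''

\voj\ asked whether a product of $\bU$ and $\bW$, in either of two senses, could serve as the domain instead; see \cite[Section~4]{Bl}. Under the continuum hypothesis (CH) it can, by a theorem of Yiparaki \cite{Yi}. Blass \cite[Proposition~3]{Bl}, using a result of Pawlikowski \cite{Pa}, proved that there is no \emph{Borel} morphism to $\bV$ from either product, or even from $\bW;\bU$. Definable morphisms between other relations have since been studied by Mildenberger \cite{M1,M2}, by Coskey, M\'atrai, and Stepr\=ans \cite{CMS}, and by Goto \cite{Gt}.

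Blass's theorem, the closest earlier result known to us, leaves open whether ZFC produces the morphisms by some non-constructive argument, as CH does. This cannot be ruled out by comparing cardinals, because by \eqref{eq:minmax} both products and $\bW;\bU$ have the same two characteristics as $\bV$ in every model. We shall rule it out by other means, and we shall treat compositions of any finite length. A \emph{word} is a sequential composition of one or more copies of $\bU$ and $\bW$, and exponents indicate repetition. A word in which some $\bU$ precedes some $\bW$ has a morphism to $\bV$ by the classical argument. Every other word has the form $\bW^n;\bU^m$.

\begin{theorem}
Let $\bZ=\bW^n;\bU^m$, where $n+m\geq1$.
\begin{enumerate}
\item[(a)] If $n\leq1$ or $m\leq1$, then in some forcing extension $\cc=\aleph_2$ and there is no morphism, definable or not, from $\bZ$ to $\bV$.
\item[(b)] If $n\geq2$ and $m\geq2$, then $\cc\leq\aleph_2$ implies that there is a morphism from $\bZ$ to $\bV$.
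\end{enumerate}
\end{theorem}

A Borel morphism remains a morphism in every forcing extension, by $\boldsymbol\Pi^1_1$ absoluteness. So the case $n=m=1$ of (a) implies Blass's theorem.

Section~2 fixes notation. In Section~3 we replace $\bV$ with a weaker relation that is easier to follow through an iteration. Section~4 handles $m\leq1$ by a countable support iteration, and this already answers \voj's question. Section~5 handles $n\leq1$ by a finite support iteration, which also allows the continuum to be large. In Section~6 we prove (b), assemble the theorem, and describe a problem that remains open.

\section{Morphisms and Words}

The definitions and facts in this section can be found in \cite{Bl} or follow at once from what is there. A \emph{relation} is a triple $\bA=(A_-,A_+,A)$ with $A\subseteq A_-\times A_+$. We call the members of $A_-$ \emph{challenges} and those of $A_+$ \emph{responses}, and we say that $a$ \emph{meets} $x$ if $A(x,a)$. We assume that $A_\pm\neq\emptyset$, that every challenge is met by some response, and that no response meets all challenges. The norm $\|\bA\|$ is the least size of a set of responses that together meet all challenges. The dual norm $\|\bA^\bot\|$ is the least size of a set of challenges not all met by one response.

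A \emph{morphism} $\bA\to\bB$ consists of arbitrary functions $\varphi_-:B_-\to A_-$ and $\varphi_+:A_+\to B_+$ such that $A(\varphi_-(x),a)$ always implies $B(x,\varphi_+(a))$.

A challenge of the \emph{sequential composition} $\bA;\bB$ is a pair $(x,\rho)$ with $x\in A_-$ and $\rho:A_+\to B_-$. A response is a pair $(a,b)\in A_+\times B_+$, and it meets $(x,\rho)$ if $A(x,a)$ and $B(\rho(a),b)$. Thus a morphism $\bA;\bB\to\bC$ amounts to three functions
\[
\alpha:C_-\to A_-,\qquad \beta:C_-\times A_+\to B_-,\qquad
\gamma:A_+\times B_+\to C_+
\]
such that
\begin{equation}\label{eq:key}
A(\alpha(x),a)\text{ and }B(\beta(x,a),b)\ \Longrightarrow\ C(x,\gamma(a,b)).
\end{equation}
Sequential composition is associative and respects morphisms in each argument, and $\bA;\bB$ has morphisms to both $\bA$ and $\bB$. So a word has a morphism to any word obtained from it by deleting letters. By \cite[Proposition~2]{Bl},
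\begin{equation}\label{eq:norms}
\|\bA;\bB\|=\|\bA\|\cdot\|\bB\|,\qquad
\|(\bA;\bB)^\bot\|=\min\{\|\bA^\bot\|,\|\bB^\bot\|\}.
\end{equation}

\voj's two products also have $A_+\times B_+$ as their set of responses. In the \emph{old product}, a challenge is an element of $A_-\times B_-$ and must be met in both coordinates. In the \emph{product}, it is an element of $A_-\sqcup B_-$ and must be met in the relevant coordinate. There are morphisms from $\bA;\bB$ to the old product and from the old product to the product.

A \emph{chopped real} is a pair $(x,\Pi)$ with $x\in\Cantor$ and $\Pi$ a partition of $\omega$ into finite intervals. A real $y$ \emph{matches} it if $y$ and $x$ agree on infinitely many intervals of $\Pi$. A chopped real $(y,\Theta)$ \emph{engulfs} it if almost every interval of $\Theta$ includes an interval of $\Pi$ on which $y$ and $x$ agree. With $CR$ the set of chopped reals, put
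\begin{align*}
\bU&=(CR,\Cantor,\text{is matched by}),\\
\bV&=(CR,CR,\text{is engulfed by}),\\
\bW&=(\Baire,\Baire,\leq^*).
\end{align*}
The reals that fail to match a given chopped real form a meager set. These sets are cofinal in $\cM$, and engulfing corresponds to inclusion between them. In particular, engulfing is transitive, and any countably many chopped reals are engulfed by a single one. The norms of $\bU$, $\bV$, $\bW$ are $\non(\cM)$, $\cof(\cM)$, $\dd$, and the dual norms are $\cov(\cM)$, $\add(\cM)$, $\bb$.

In forcing arguments, smaller conditions are stronger, $M$ is the ground model, and $M_\delta$ is the model after $\delta$ steps of an iteration. An \emph{interpretation} below $p$ of a name $\dot b$ for an element of $\Baire$ is a function $b'\in\Baire$ for which there are conditions $p\geq p_0\geq p_1\geq\cdots$ with $p_k\Vdash\dot b\res k=b'\res k$.

\section{Closed Null Sets}

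Let $\mu$ be the usual measure on $\Cantor$, let $\cE$ be the $\sigma$-ideal generated by the closed null sets, and put
\[
\bE=(\Cantor,\cE,\in).
\]
By the following familiar observation, we can exclude morphisms to $\bV$ by excluding morphisms to $\bE$.

\begin{lemma}\label{lem:VE}
There is a morphism $\bV\to\bE$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the partition whose $n$th interval has length $n+1$. Put $\varphi_-(x)=(x,\Pi)$, and let $\varphi_+(y,\Theta)$ be the set of all $x$ such that $(y,\Theta)$ engulfs $(x,\Pi)$. We must check that this set is in $\cE$. It is $\bigcup_kF_k$, where $x\in F_k$ if each interval of $\Theta$ from the $k$th on includes an interval of $\Pi$ on which $x$ and $y$ agree. Each $F_k$ is closed. Its members agree with $y$ on infinitely many intervals of $\Pi$, so it is null by the Borel--Cantelli lemma.
\end{proof}

For $C\subseteq\Cantor\times\Baire$ and $b\in\Baire$, write $C^b=\{x:(x,b)\in C\}$. Let $O_{k,j}$, for $j\in\omega$, list the clopen sets of measure at most $2^{-k}$, recursively in $k$ and $j$. Define the closed set
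\[
K=\{(x,b):x\in O_{k,b(k)}\text{ for all }k\}.
\]
Its sections $K^b$ are exactly the closed null sets, and we regard $b$ as a code for $K^b$.

Call a forcing notion \emph{$\cE$-covering} if, for every $b\in\Baire$ in the extension, there is a sequence $\langle b_n:n\in\omega\rangle$ in the ground model $M$ with $K^b\cap M\subseteq\bigcup_nK^{b_n}$. The next lemma is a Fubini argument. The good behavior of random forcing with respect to $\cE$ goes back to Bartoszy\'nski and Shelah \cite[Section~5]{BS}.

\begin{lemma}\label{lem:random}
Random forcing is $\cE$-covering.
\end{lemma}

\begin{proof}
Given a name $\dot b$, let $a_{k,j}$ be the measure of the Boolean value of ``$\dot b(k)=j$.'' Let $\psi_k(x)$ be the sum of those $a_{k,j}$ for which $x\in O_{k,j}$. As the sum of a uniformly convergent series of continuous functions, $\psi_k$ is continuous, and its integral is at most $2^{-k}$. Hence, for $n\geq1$, the set
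\[
F_n=\{x:\psi_k(x)\geq1/n\text{ for all }k\}
\]
is closed and null. If $x\in M$ is in no $F_n$, then the Boolean value of ``$x\in K^{\dot b}$'' has measure at most $\inf_k\psi_k(x)=0$.
\end{proof}

\section{Non-existence with One Matching Step}

In our first model, $\bW$ has so small a norm that any number of uses of it only divide the challenges into $\aleph_1$ classes. A final use of $\bU$ would then force all small subsets of some large set into $\cE$, and a reflection property will make that impossible.

\begin{proposition}\label{prop:cs}
Assume CH. There is a forcing extension in which $\dd=\aleph_1$, $\cc=\aleph_2$, and there is no morphism $\bA;\bU\to\bE$ for any relation $\bA$ with $\|\bA\|\leq\aleph_1$.
\end{proposition}

The extension is a variant of one built by Goldstern, Judah, and Shelah \cite[Section~3]{GJS} to study strong measure zero sets. They alternate random forcing with a tree forcing, in place of which we use a version of Miller's infinitely equal forcing \cite{Mi}.

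For an interval partition $\Pi$, let $\mathbb S_\Pi$ consist of the partial functions from $\omega$ to $2$ whose domain is a union of intervals of $\Pi$ and omits infinitely many of them. The omitted intervals are called \emph{free}, and the order is reverse inclusion. By a density argument, the generic real matches $(x,\Pi)$ for every $x$ in the ground model.

\begin{lemma}\label{lem:silver}
$\mathbb S_\Pi$ is proper, $\Baire$-bounding, and $\cE$-covering.
\end{lemma}

\begin{proof}
Starting from any $p_0$, we build a fusion sequence. Given $p_k$, let $L_k$ be the number of functions $\sigma$ from the union of its first $k$ free intervals to $2$, and choose a dense open set $D_k$. Treating these $\sigma$ one after another, extend $p_k$ to $p_{k+1}$, leaving those $k$ intervals free, so that every $p_{k+1}\cup\sigma$ is in $D_k$. Then $q=\bigcup_kp_k$ is a condition, and for each $k$ the $L_k$ conditions $p_{k+1}\cup\sigma$ are predense below $q$.

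For properness, let the $D_k$ list the dense open sets of a countable elementary submodel, and choose each $p_k$ in that submodel. For bounding, let the members of $D_k$ decide the $k$th value of a given name. For $\cE$-covering, let them decide $\dot b(m_k)$, where $L_k2^{-m_k}\leq2^{-k}$. For each $k$ we then have a clopen set of measure at most $2^{-k}$ that $q$ forces to include $K^{\dot b}$. The intersection of these clopen sets is a closed null set coded in the ground model.
\end{proof}

Over a model $M$ of CH, iterate with countable support for $\omega_2$ steps. Each iterand is random forcing or $\mathbb S_\Pi$ for some $\Pi\in M$, and each of these $\aleph_1$ possibilities is used cofinally often. We use the following standard facts \cite{Sh,Go}; most are collected in \cite[Section~1]{GJS}.
\begin{itemize}
\item The iteration is proper, $\Baire$-bounding, and $\aleph_2$-c.c.
\item CH holds in $M_\delta$ for $\delta<\omega_2$, and $\cc=\aleph_2$ in $M_{\omega_2}$.
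\item No new reals appear at limit stages of uncountable cofinality, and every name for a real is equivalent to a name in a proper initial segment of the iteration.
\item $M_{\omega_2}$ is an extension of $M_\delta$ by a countable support iteration of the remaining iterands.
\end{itemize}

We also need Shelah's preservation theorem, in the form given in \cite[Section~5]{Go} and \cite[Section~6.1]{BJ}. Let $\sqsubseteq$ be the union of an increasing sequence of arithmetical relations $\sqsubseteq_n$ on reals. Assume that each set $\{b:b\sqsubseteq_nx\}$ is closed and that every countable set has a $\sqsubseteq$-bound. Say that $x$ \emph{covers} $N$ if $b\sqsubseteq x$ for all $b\in N\cap\Baire$. A forcing $Q$ \emph{preserves} $\sqsubseteq$ if the following holds for large $\chi$.
\begin{quote}
Let $N\prec H(\chi)$ be countable with $Q\in N$, and let $x$ cover $N$. Let $\langle p_k\rangle\in N$ be a decreasing sequence interpreting finitely many names $\dot b_i\in N$ as reals $b_i$ with $b_i\sqsubseteq_{n_i}x$. Then some $N$-generic $q\leq p_0$ forces that $x$ covers $N[G]$ and that $\dot b_i\sqsubseteq_{n_i}x$ for all $i$.
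\end{quote}
The theorem says that a countable support iteration of proper forcings that preserve $\sqsubseteq$ also preserves $\sqsubseteq$.

\begin{lemma}\label{lem:preserve}
If $Y\subseteq\Cantor$ belongs to $M_\delta$ and is not in $\cE$ there, then $Y\notin\cE$ in $M_{\omega_2}$.
\end{lemma}

\begin{proof}
Let $b\sqsubseteq_nx$ mean that $x\notin O_{k,b(k)}$ for some $k\leq n$. Thus $b\sqsubseteq x$ means $x\notin K^b$. We first check that every proper $\cE$-covering forcing preserves $\sqsubseteq$. Given the data in the definition, take $k$ larger than all the $n_i$ and any $N$-generic $q\leq p_k$. Since $b\sqsubseteq_nx$ depends only on $b\res(n+1)$, this $q$ forces $\dot b_i\sqsubseteq_{n_i}x$. Suppose $q\in G$ and $b\in N[G]$. By elementarity, $N[G]$ contains a ground model sequence $\langle b_n\rangle$ as in the definition of $\cE$-covering. As $q$ is $N$-generic, the sequence is in $N$. So the ground model real $x$ is in no $K^{b_n}$ and therefore not in $K^b$. Hence $x$ covers $N[G]$.

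By the preservation theorem, the forcing that leads from $M_\delta$ to $M_{\omega_2}$ preserves $\sqsubseteq$. Work in $M_\delta$, and suppose $p$ forces $Y\subseteq\bigcup_nK^{\dot b_n}$. Take a countable $N\prec H(\chi)$ containing the forcing, $p$, and these names. As $Y\notin\cE$, some $x\in Y$ covers $N$. An extension of $p$ forces that $x$ covers $N[G]$, so that $x$ is in no $K^{\dot b_n}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:reflect}
In $M_{\omega_2}$, every $X\subseteq\Cantor$ with $X\notin\cE$ has a subset $Y\notin\cE$ of size $\aleph_1$.
\end{lemma}

\begin{proof}
Let $p$ in the generic filter force $\dot X\notin\cE$. In $M$, define an increasing sequence $\langle\delta_i:i<\omega_1\rangle$ in $\omega_2$, taking suprema at limits. Given $\delta_i$, use CH in $M_{\delta_i}$ to fix $\aleph_1$ names forced to list all sequences $\langle b_n\rangle$ of codes in $M_{\delta_i}$. For each, choose a name for a real that $p$ forces to be in $\dot X\setminus\bigcup_nK^{\dot b_n}$. Let $\delta_{i+1}$ be so large that all the chosen names can be taken in the first $\delta_{i+1}$ steps.

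Let $\delta=\sup_i\delta_i$, and let $Y$ be the set of values of all the chosen names. Then $Y\in M_\delta$, $Y\subseteq X$, and $|Y|\leq\aleph_1$. Every sequence of codes in $M_\delta$ lies in some $M_{\delta_i}$, so $Y\notin\cE$ in $M_\delta$. Now apply Lemma~\ref{lem:preserve}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cs}]
Work in $M_{\omega_2}$, where $\dd=\aleph_1$ by the bounding property. Suppose $\alpha,\beta,\gamma$ form a morphism $\bA;\bU\to\bE$. Fix a set $Z\subseteq A_+$ of at most $\aleph_1$ responses that together meet all challenges of $\bA$. Write the chopped real $\beta(x,a)$ as $(z_{x,a},\Pi_{x,a})$.

For $a\in Z$ and an interval partition $\Pi\in M$, let $X_{a,\Pi}$ be the set of $x\in\Cantor$ such that $A(\alpha(x),a)$ holds and every interval of $\Pi$ includes an interval of $\Pi_{x,a}$. By the choice of $Z$ and the bounding property, these $\aleph_1$ sets cover $\Cantor$. They cannot all be in $\cE$, because any $\aleph_1$ closed null sets are coded at an intermediate stage and are avoided by a later random real. Fix $a$ and $\Pi$ with $X_{a,\Pi}\notin\cE$, and use Lemma~\ref{lem:reflect} to find $Y\subseteq X_{a,\Pi}$ of size $\aleph_1$ with $Y\notin\cE$.

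The reals $z_{x,a}$ for $x\in Y$ all lie in one intermediate model. Let $y$ be added by $\mathbb S_\Pi$ at a later stage. For each $x\in Y$, it matches $(z_{x,a},\Pi)$ and therefore matches $\beta(x,a)$. By \eqref{eq:key}, we have $Y\subseteq\gamma(a,y)\in\cE$, a contradiction.
\end{proof}

\begin{corollary}
If ZFC is consistent, then it does not decide whether there is a morphism to $\bV$ from the product of $\bU$ and $\bW$. The same holds for the old product and for $\bW;\bU$.
\end{corollary}

\begin{proof}
Any of these morphisms would give one from $\bW;\bU$ to $\bE$, so none exists in the model of Proposition~\ref{prop:cs}. Yiparaki's theorem (see \cite[Section~2]{Bl}) provides a morphism $\bA\to\bB$ whenever $\|\bA\|=|A_+|=\|\bB^\bot\|=|B_-|$, so all three exist under CH.
\end{proof}

\section{Non-existence with One Dominating Step}

To defeat many uses of $\bU$, we make $\cov(\cM)$ large, so that any $\aleph_1$ challenges can be met together at every matching step. We must then arrange that $\aleph_1$ challenges survive the initial use of $\bW$.

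\begin{proposition}\label{prop:fs}
Let $\lambda\geq\aleph_2$ be regular, with $\kappa^{\aleph_0}<\lambda$ for all $\kappa<\lambda$. Let $S$ and $T$ be disjoint stationary subsets of $\lambda$ consisting of ordinals of cofinality $\omega_1$, and assume $\diamondsuit(S)$. There is a c.c.c.\ extension in which $\cov(\cM)=\cc=\lambda$ and the following hold.
\begin{enumerate}
\item[(i)] Some set of $\lambda$ reals has countable intersection with every member of $\cE$.
\item[(ii)] For every sequence $\langle f_\xi:\xi<\lambda\rangle$ in $\Baire$, there is a $w\in\Baire$ such that $f_\xi\leq^*w$ for uncountably many $\xi$.
\item[(iii)] There is no morphism $\bW;\bA\to\bE$ for any relation $\bA$ with $\|\bA^\bot\|>\aleph_1$.
\end{enumerate}
\end{proposition}

The set in (i) will consist of random reals added along a finite support iteration. For (ii) we must dominate many uncountable families, and these have to be chosen with care. A real that matches the chopped reals attached to $\aleph_1$ of our random reals yields, through the morphism $\bU;\bW\to\bV$, a family of $\aleph_1$ functions that must never be dominated. We shall dominate only families whose members are spread out along the iteration and are all controlled, in the sense defined next, by one function.

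At each stage $\eta\in\lambda\setminus S$ we add a random real $r_\eta$ over $M_\eta$. Write $\leq$ and $\vee$ for the pointwise order and maximum on $\Baire$, and identify $n\in\omega$ with the constant function. A closed set $C\subseteq\Cantor\times\Baire$ is coded by the tree of pairs $(x\res k,b\res k)$ with $(x,b)\in C$. Call it \emph{monotone} if $f\leq g$ implies $C^f\subseteq C^g$.

\begin{definition}
Let $\varepsilon\leq\theta\leq\lambda$ and $f\in\Baire\cap M_\theta$. For a closed set $C$ coded in $M_\varepsilon$, we say that $f$ \emph{hits} $C$ at $\varepsilon$ if $C^f$ either has positive measure or contains $r_\eta$ for some $\eta\in[\varepsilon,\theta)\setminus S$. We say that $h$ \emph{controls} $f$ at $\varepsilon$ if $h\in\Baire\cap M_\varepsilon$ and, for every monotone closed $C$ coded in $M_\varepsilon$ that $f$ hits at $\varepsilon$, there is an $n$ with $\mu(C^{h\vee n})>0$.
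\end{definition}

A null set coded in $M_\theta$ contains no $r_\eta$ with $\eta\geq\theta$. So these notions do not change when $\theta$ is increased, and they can be evaluated in any $M_\theta$ with $\theta\geq\varepsilon$ that contains $f$.

We now describe the stages in $S$. From $\diamondsuit(S)$ we get $|H(\lambda)|=\lambda$ and functions $\Delta_\delta:\delta\to H(\lambda)$, for $\delta\in S$, such that every $\Delta:\lambda\to H(\lambda)$ satisfies $\Delta\res\delta=\Delta_\delta$ for stationarily many $\delta\in S$. Let $P_\delta$ be the finite support iteration up to $\delta$. Call $\delta\in S$ \emph{active} if each $\Delta_\delta(\xi)$ is a $P_\delta$-name for a function $f_\xi\in\Baire$, and $M_\delta$ contains a function $h$ and an increasing sequence $\langle\xi_i:i<\omega_1\rangle$ cofinal in $\delta$ such that, for all $i$,
\begin{equation}\label{eq:active}
h\text{ controls }f_{\xi_i}\text{ at }\xi_i
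\qquad\text{and}\qquad f_{\xi_i}\in M_{\xi_{i+1}}.
\end{equation}
At an inactive $\delta\in S$ the iterand is trivial. At an active one, choose such $h$ and $\langle\xi_i\rangle$ in $M_\delta$, and put $u_i=f_{\xi_i}$. For $j\leq\omega_1$, let
\[
\cG_j=\{n\vee h\vee u_{i_1}\vee\dots\vee u_{i_k}:
n,k\in\omega\text{ and }i_1,\dots,i_k<j\}.
\]
For $j<\omega_1$ this is a countable subset of $M_{\xi_j}$.

For $s,t\in{}^{<\omega}\omega$ and $g\in\Baire$, say that $t$ \emph{obeys} $(s,g)$ if $s\subseteq t$ and $t(l)\geq g(l)$ whenever $|s|\leq l<|t|$. The iterand $Q_\delta$ is Hechler forcing restricted to $\cG_{\omega_1}$. Its conditions are the pairs $(s,g)\in{}^{<\omega}\omega\times\cG_{\omega_1}$, and $(t,g')\leq(s,g)$ if $t$ obeys $(s,g)$ and $g'\geq g$. It is $\sigma$-centered and adds a function eventually dominating every $u_i$.

This defines a c.c.c.\ iteration $P_\lambda$. The conditions of each iterand are coded by reals, so, using nice names and the hypothesis on $\lambda$, we may take $P_\delta\in H(\lambda)$ for $\delta<\lambda$. Each such $M_\delta$ has fewer than $\lambda$ reals. No new reals appear at limit stages of uncountable cofinality, and Cohen reals are added cofinally often. Hence $\cov(\cM)=\cc=\lambda$ in $M_\lambda$.

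The next lemma is the heart of the argument. For $\eta\in\lambda\setminus S$, call a closed subset of $\Cantor$ \emph{$\eta$-large} if it contains $r_\eta$ or has positive measure.

\begin{lemma}\label{lem:descent}
Let $\theta<\lambda$ be a limit ordinal of cofinality $\omega$ or the successor of an element of $S$. Let $\varepsilon\in\theta\setminus S$ and $b\in\Baire\cap M_\theta$. There is a countable set $I\subseteq\Baire\cap\bigcup_{\zeta<\theta}M_\zeta$ with the following property. If $C\subseteq\Cantor\times\Baire$ is closed and coded in $M_\varepsilon$, if $\eta\in\theta\setminus S$, and if $C^b$ is $\eta$-large, then $C^{b'}$ is $\eta$-large for some $b'\in I$.
\end{lemma}

\begin{proof}
It suffices to find an $I$ that works whenever $r_\eta\in C^b$. To see this, suppose instead that $\mu(C^b)\geq a$ for a positive rational $a$, and let $D=\{g:\mu(C^g)\geq a\}$. We have $g\in D$ if and only if, for all $k$, the set of $x$ such that $[x\res k]\times[g\res k]$ meets $C$ has measure at least $a$. So $D$ is closed and coded in $M_\varepsilon$. Applying the restricted property of $I$ to $\Cantor\times D$ gives a $b'\in I\cap D$, as required.

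Suppose first that $\theta$ has cofinality $\omega$. Here we use the usual argument for finite support limits, as in \cite{JS}. Let $\langle\theta_n\rangle$ increase to $\theta$, with $\theta_0\geq\varepsilon$, and let $\dot b$ be a $P_\theta$-name for $b$. In $M_{\theta_n}$, choose an interpretation $b_n$ of $\dot b$ for the quotient forcing that leads to $M_\theta$. Put $I=\{b_n:n\in\omega\}$.

If $(r_\eta,b)\in C$, then this is forced, in terms of a $P_\varepsilon$-name for $C$, by some $p$ in the generic filter. Take $n$ with $p\in P_{\theta_n}$ and $\eta<\theta_n$. In $M_{\theta_n}$, every condition of the quotient forces $(r_\eta,\dot b)\in C$. So every neighborhood of $(r_\eta,b_n)$ meets $C$, and $(r_\eta,b_n)\in C$.

Now let $\theta=\delta+1$ with $\delta\in S$. Then $\varepsilon$ and all relevant $\eta$ are below $\delta$. If $\delta$ is inactive, take $I=\{b\}$. Otherwise, let $\dot b\in M_\delta$ be a $Q_\delta$-name for $b$, and in $M_\delta$ put
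\[
R=\{(t,\sigma)\in{}^{<\omega}\omega\times{}^{<\omega}\omega:
\text{some condition }(t,g)\text{ forces }\sigma\subseteq\dot b\}.
\]
This set is coded by a real, so we can fix $j<\omega_1$ with $\xi_j\geq\varepsilon$ and $R\in M_{\xi_j}$. For each $s\in{}^{<\omega}\omega$ and $g\in\cG_j$, choose in $M_\delta$ an interpretation $b_{s,g}$ of $\dot b$ below $(s,g)$. Let $I$ be the countable set of these interpretations.

Suppose $(r_\eta,b)\in C$, and let $(s,g^*)\in Q_\delta$ force this. Let $\widehat C$ be the set of all $(x,g)\in\Cantor\times\Baire$ such that
\[
[x\res|\sigma|]\times[\sigma]\text{ meets }C
\quad\text{whenever }(t,\sigma)\in R\text{ and }t\text{ obeys }(s,g).
\]
Each pair $(t,\sigma)$ imposes a clopen condition on $(x,g)$, and fewer $t$ obey $(s,g)$ as $g$ increases. So $\widehat C$ is closed and monotone. It is defined from $s$, $R$, and the code of $C$, so it is coded in $M_{\xi_j}$. We claim that
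\begin{equation}\label{eq:hat}
r_\eta\in\widehat C^{g^*}
\qquad\text{and}\qquad
\widehat C^g\subseteq C^{b_{s,g}}\text{ for all }g\in\cG_j.
\end{equation}
For the first assertion, suppose $t$ obeys $(s,g^*)$ and $(t,g')$ forces $\sigma\subseteq\dot b$. Then $(t,g^*\vee g')$ forces both $\sigma\subseteq\dot b$ and $(r_\eta,\dot b)\in C$, so $[r_\eta\res|\sigma|]\times[\sigma]$ meets $C$. For the second, let $x\in\widehat C^g$ and $k\in\omega$. Some $(t,g')\leq(s,g)$ forces $b_{s,g}\res k\subseteq\dot b$. Then $t$ obeys $(s,g)$ and $(t,b_{s,g}\res k)\in R$, so $[x\res k]\times[b_{s,g}\res k]$ meets $C$. As $C$ is closed, it contains $(x,b_{s,g})$.

By \eqref{eq:hat}, it remains only to find $g\in\cG_j$ such that $\widehat C^g$ is $\eta$-large. We start with $g^*$ and remove, from the top down, the finitely many terms $u_i$ with $i\geq j$ in an expression for it. So suppose that $i\geq j$, that $g^-\in\cG_i$, and that $\widehat C^{g^-\vee u_i}$ is $\eta$-large. We show that $\widehat C^{g^-\vee h\vee n}$ is $\eta$-large for some $n$. The set
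\[
F=\{(x,u):(x,g^-\vee u)\in\widehat C\}
\]
is closed, monotone, and coded in $M_{\xi_i}$, and $F^{u_i}$ is $\eta$-large.

If $F^{u_i}$ has positive measure or if $\eta\geq\xi_i$, then $u_i$ hits $F$ at $\xi_i$. By \eqref{eq:active}, some $F^{h\vee n}$ has positive measure.

Otherwise $r_\eta\in F^{u_i}$ and $r_\eta\in M_{\xi_i}$. Then $\Cantor\times\{u:r_\eta\in F^u\}$ is a monotone closed set coded in $M_{\xi_i}$, and $u_i$ hits it at $\xi_i$. By \eqref{eq:active}, its section at some $h\vee n$ is nonempty, which means that $r_\eta\in F^{h\vee n}$.

In both cases $F^{h\vee n}=\widehat C^{g^-\vee h\vee n}$ is $\eta$-large. After finitely many such steps we reach a member of $\cG_j$.
\end{proof}

We apply this lemma twice. The first application shows that the active stages do no harm, and the second will show that there are enough of them.

\begin{lemma}\label{lem:luzin}
In $M_\lambda$, every closed null set contains $r_\eta$ for only countably many $\eta$.
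\end{lemma}

\begin{proof}
We prove this for the sets $K^b$ with $b\in M_\theta$, by induction on $\theta\leq\lambda$. Such a set contains no $r_\eta$ with $\eta\geq\theta$, which takes care of $\theta=0$. At limits of uncountable cofinality there are no new codes. Suppose $\theta=\delta+1$ with $\delta\notin S$. By Lemma~\ref{lem:random}, the $r_\eta\in K^b$ with $\eta<\delta$ lie in countably many closed null sets coded in $M_\delta$, and the induction hypothesis applies to these.

In the remaining cases, use Lemma~\ref{lem:descent} with $\varepsilon=0$ and $C=K$. All sections of $K$ are null, so every $r_\eta\in K^b$ lies in $K^{b'}$ for some $b'\in I$. Again the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:control}
For every $\varepsilon\in\lambda\setminus S$ and every $f\in\Baire\cap M_\lambda$, some $h$ controls $f$ at $\varepsilon$.
\end{lemma}

\begin{proof}
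Fix $\varepsilon$. We treat $f\in M_\theta$ by induction on $\theta\in[\varepsilon,\lambda]$. If $f\in M_\varepsilon$, then $f$ controls itself. Limits of uncountable cofinality bring no new functions. Suppose $\theta=\delta+1>\varepsilon$ with $\delta\notin S$. As random forcing is $\Baire$-bounding, $f\leq f'$ for some $f'\in M_\delta$. Every monotone set hit by $f$ is hit by $f'$, so a function controlling $f'$ also controls $f$.

In the remaining cases, take $I$ from Lemma~\ref{lem:descent} for $b=f$. If $f$ hits $C$ at $\varepsilon$, then $C^f$ is $\eta$-large for some $\eta\in[\varepsilon,\theta)\setminus S$; when $C^f$ has positive measure, we can take $\eta=\varepsilon$. So some $b'\in I$ hits $C$ at $\varepsilon$. By the induction hypothesis, each $b'\in I$ is controlled at $\varepsilon$ by some $h_{b'}\in M_\varepsilon$. By the c.c.c., these functions all belong to one countable set in $M_\varepsilon$, so some $h\in M_\varepsilon$ eventually dominates them all. Each $h_{b'}\vee n$ is then pointwise below some $h\vee n'$. By monotonicity, $h$ controls $f$ at $\varepsilon$.
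\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fs}]
By Lemma~\ref{lem:luzin}, the set $X=\{r_\eta:\eta\in\lambda\setminus S\}$ witnesses (i).

For (ii), let $\langle f_\xi:\xi<\lambda\rangle\in M_\lambda$ be given. Stationary subsets of $\lambda$ in $M$ remain stationary in $M_\lambda$. For each $\xi\in T$, Lemma~\ref{lem:control} gives an $h_\xi$ controlling $f_\xi$ at $\xi$. As $\xi$ has cofinality $\omega_1$, we have $h_\xi\in M_\zeta$ for some $\zeta<\xi$. By Fodor's lemma, one $\zeta$ serves for stationarily many $\xi$. Since $M_\zeta$ has fewer than $\lambda$ reals, $h_\xi$ has a constant value $h$ on some unbounded $T'\subseteq T$.

Choose $\Delta:\lambda\to H(\lambda)$ in $M$ so that $\Delta(\xi)$ is a nice name for $f_\xi$. For a closed unbounded set of $\delta$, the set $T'\cap\delta$ is cofinal in $\delta$, and each $\Delta(\xi)$ with $\xi<\delta$ is a $P_\zeta$-name for some $\zeta<\delta$. Take such a $\delta\in S$ with $\Delta\res\delta=\Delta_\delta$. The set of $\xi<\delta$ such that $h$ controls $f_\xi$ at $\xi$ belongs to $M_\delta$ and includes $T'\cap\delta$. So in $M_\delta$ we can select from it a cofinal sequence satisfying \eqref{eq:active}. Thus $\delta$ is active. Whichever sequence was chosen at that stage, the generic function of $Q_\delta$ eventually dominates $f_\xi$ for $\aleph_1$ values of $\xi$.

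For (iii), suppose $\alpha,\beta,\gamma$ form a morphism $\bW;\bA\to\bE$. By (ii), there are $Y\subseteq X$ of size $\aleph_1$ and $w\in\Baire$ with $\alpha(x)\leq^*w$ for all $x\in Y$. As $\|\bA^\bot\|>\aleph_1$, a single response $a$ meets $\beta(x,w)$ for all $x\in Y$. By \eqref{eq:key}, we have $Y\subseteq\gamma(w,a)\in\cE$, contrary to (i).
\end{proof}

\section{Longer Words}

The two models cannot be replaced by a single one with $\cc=\aleph_2$. The reason is that a sequential composition can first cut $\aleph_2$ challenges down to $\aleph_1$ and then cut those down to countably many.

\begin{proposition}\label{prop:positive}
If $\cc\leq\aleph_2$, then at least one of the words $\bW;\bW$, $\bW;\bU$, and $\bU;\bU$ has a morphism to $\bV$.
\end{proposition}

\begin{proof}
Suppose first that $\add(\cM)=\cof(\cM)=\kappa$, so that also $\bb=\kappa$. Take a sequence $\langle v_i:i<\kappa\rangle$ of chopped reals that is increasing and cofinal with respect to engulfing, and a $\leq^*$-increasing unbounded sequence $\langle f_i:i<\kappa\rangle$. Let $\varphi_-(v)=f_i$ for some $i$ such that $v_i$ engulfs $v$. Let $\varphi_+(g)=v_j$ for some $j$ such that $f_j\not\leq^*g$. If $\varphi_-(v)\leq^*g$, then $i<j$, so $\varphi_+(g)$ engulfs $v$. Thus $\bW$, and hence $\bW;\bW$, has a morphism to $\bV$.

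Otherwise, $\add(\cM)=\aleph_1$ and $\cof(\cM)=\cc=\aleph_2$. We choose $\bA;\bB$ among the three words so that $\|\bA\|=\aleph_2$ and $\|\bB^\bot\|=\aleph_1$. If $\dd=\aleph_2$, take $\bA=\bW$; by \eqref{eq:minmax}, one of $\bU$ and $\bW$ will do as $\bB$. If $\dd=\aleph_1$, then $\non(\cM)=\aleph_2$ by \eqref{eq:minmax} and $\cov(\cM)\leq\dd=\aleph_1$, so take $\bA=\bB=\bU$.

Enumerate $A_+$ as $\{a_\eta:\eta<\omega_2\}$. For each $\xi<\omega_2$, choose a challenge $x_\xi\in A_-$ met by no $a_\eta$ with $\eta\leq\xi$. For each $a\in A_+$, the set $J_a=\{\xi:A(x_\xi,a)\}$ then has size at most $\aleph_1$. Fix a function $e_a:\omega_2\to\omega_1$ that is injective on $J_a$.

There are also challenges $y_i\in B_-$, for $i<\omega_1$, such that each response meets $y_i$ for only countably many $i$. For $\bW$, take an increasing unbounded sequence. For $\bU$, take chopped reals $z_i$, for $i<\omega_1$, not all matched by one real, and let $y_i$ engulf every $z_j$ with $j\leq i$.

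Enumerate $CR$ without repetition as $\{v_\xi:\xi<\omega_2\}$, and put
\[
\alpha(v_\xi)=x_\xi,\qquad \beta(v_\xi,a)=y_{e_a(\xi)}.
\]
For any $(a,b)\in A_+\times B_+$, only countably many $v$ satisfy both $A(\alpha(v),a)$ and $B(\beta(v,a),b)$. Let $\gamma(a,b)$ engulf all of them. Then \eqref{eq:key} holds.
\end{proof}

\begin{proof}[Proof of the Theorem]
If $n,m\geq2$, each word in Proposition~\ref{prop:positive} is obtained from $\bZ$ by deleting letters. This proves (b).

If $m\leq1$, force CH and pass to the extension of Proposition~\ref{prop:cs}. There $\|\bW^{n+1}\|=\aleph_1$ by \eqref{eq:norms}. A morphism $\bZ\to\bV$ would give
\[
\bW^{n+1};\bU\to\bZ\to\bV\to\bE,
\]
which that proposition excludes.

If $n\leq1$, force the hypotheses of Proposition~\ref{prop:fs} for $\lambda=\aleph_2$, for example by forcing CH and then adding a Cohen subset of $\omega_2$. Pass to the extension given by that proposition. There the dual norm of $\bU^{m+1}$ is $\cov(\cM)=\aleph_2$ by \eqref{eq:norms}. A morphism $\bZ\to\bV$ would give one from $\bW;\bU^{m+1}$ to $\bE$, contrary to (iii).
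\end{proof}

We do not know whether the hypothesis $\cc\leq\aleph_2$ can be dropped from (b). The first open case is whether ZFC proves the existence of a morphism $\bW;\bW;\bU;\bU\to\bV$.

Neither of our methods can produce a counterexample. It would need $\cc\geq\aleph_3$, which is out of reach of iterations like the one in Section~4. Consider instead a finite support iteration of nontrivial c.c.c.\ forcings whose length has uncountable cofinality. Send each chopped real $v$ to a function that is Cohen over the first model $M_\delta$ containing $v$. Send each function $g$ to a real that is Cohen over the first model $M_\varepsilon$ containing $g$. If $g$ eventually dominates the image of $v$, then $\delta<\varepsilon$, so the image of $g$ matches $v$. The final model therefore has a morphism $\bW\to\bU$, and hence morphisms $\bW;\bW\to\bU;\bW\to\bV$. A counterexample would have to come from a different way of making the continuum large.

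\end{document}
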